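\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\VV}{\mathbb V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\frg}{\mathfrak g}
\newcommand{\rO}{\mathrm O}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\tla}{\tilde\lambda}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\bA}{\overline A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\WF}{WF}
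\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}

\title{Theta correspondence and the orbit method over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the theta correspondence between all unipotent representations of an orthogonal and a symplectic group over a finite field of odd characteristic in terms of the moment map. The quadratic space may have any dimension and discriminant. Two representations correspond exactly when their wave front sets come from a relevant nilpotent element whose stabilizer fixes the product of their generalized Whittaker models. This extends the description given by Ma, Qiu, Yun and Zou for the principal series of split even orthogonal groups. We also prove that the wave front sets of any two corresponding irreducible representations, unipotent or not, come from a relevant orbit.
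\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F=\FF_q$ have odd characteristic. Let $V_1$ be a non-degenerate quadratic space and $V_2$ a symplectic space over $F$, and consider the dual pair of finite groups
\[
G_1=\rO(V_1),\qquad G_2=\Sp(V_2).
\]
We write $\ep\in\{0,1\}$ for the parity of $\dim V_1$. The discriminant $\disc M$ of a $d$-dimensional quadratic space is the class of $(-1)^{d(d-1)/2}\det M$ in $F^\times/F^{\times2}=\FF_2$.

For split $V_1$ of even dimension, Ma, Qiu, Yun and Zou \cite[Theorem 1.2]{MQYZ} expressed the theta correspondence for the unipotent principal series through the Springer correspondence and certain nilpotent orbits in $V_1\otimes V_2$, which they call relevant. We show that these orbits govern the correspondence for every $V_1$ and every unipotent representation. Generalized Whittaker models take the place of Weyl group representations, so the main result, Theorem \ref{thm:main}, involves no parametrization of characters.

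\subsection{Theta correspondence for unipotent representations}

Fix a non-trivial additive character $\psi$ of $F$, and let $\xi$ be the quadratic character of $F^\times$. Give $\VV=V_1\otimes V_2$ the tensor product form. As in \cite[\S1.4]{MQZ}, let $\omega$ be the restriction to $G_1\times G_2$ of the Weil representation of $\Sp(\VV)$, twisted by the character $(\xi\circ\det)^{\dim V_2/2}$ of $G_1$.

Let $\Irr^u(G_i)$ be the set of irreducible unipotent representations of $G_i$, with one modification. If $\ep=1$, then $\Irr^u(G_2)$ denotes the set of $\theta$-representations \cite{LW}, whose semisimple parameter has the eigenvalue $-1$ with multiplicity $\dim V_2$. If $\pi_1\boxtimes\pi_2$ occurs in $\omega$ and one factor lies in $\Irr^u$, then so does the other \cite{AM,LW,Pan2}. We denote the sum of these constituents by $\omega^u$. It is multiplicity free. A combinatorial rule for its decomposition was conjectured in \cite{AMR} and proved in \cite{Pan1,MQZ}.

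\subsection{The moment map and generalized Whittaker models}

View $T\in\VV$ as a map $V_1\to V_2$, with adjoint $T^*$. The moment map is
\[
\mu(T)=(\mu_1(T),\mu_2(T))=(T^*T,\,TT^*)\in\frg_1\times\frg_2 .
\]
An element $e\in\VV$ is nilpotent if $\mu(e)$ is. It then decomposes into \emph{rows} $(s,t)$ with $|s-t|\le1$. Such a row contributes a Jordan block of size $s$ to $\mu_1(e)$ and one of size $t$ to $\mu_2(e)$; see \S\ref{ss:rows}.

\begin{defn}
A nilpotent element $e\in\VV$ is \emph{relevant} if there is no $t\ge0$ for which it has both a row $(t,t+1)$ and a row $(t+1,t)$. A pair of partitions is \emph{relevant} if it is the pair of Jordan types of $\mu(e)$ for a relevant element $e$ over $\overline F$.
\end{defn}

Over $\mathbb C$, the dimension formula of \cite[\S7]{KP} shows that this condition on rows is equivalent to
\[
\dim\mathcal O=\tfrac12\bigl(\dim\VV+\dim\mu_1(\mathcal O)+\dim\mu_2(\mathcal O)\bigr)
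\]
for the orbit $\mathcal O$ of $e$. This equality is the definition used in \cite{MQYZ}.

For a nilpotent $u\in\frg_i$, let $Z_u\subset G_i$ be the reductive part of its centralizer. Every representation $\pi$ of $G_i$ has a generalized Whittaker model $\Wh_u(\pi)$, which is a representation of $Z_u$; our normalization is given in \S\ref{ss:wh}. If $\pi$ is irreducible, there is a largest Jordan type, for the dominance order, of an element $u$ with $\Wh_u(\pi)\neq0$ \cite{Lus92,Tay}. It is the \emph{wave front set} $\WF(\pi)$. The reductive part $Z_e$ of the stabilizer of a nilpotent $e\in\VV$ maps to $Z_{\mu_1(e)}\times Z_{\mu_2(e)}$.

\begin{thm}\label{thm:main}
Let $\pi_i\in\Irr^u(G_i)$ for $i=1,2$. Then $\pi_1\boxtimes\pi_2$ occurs in $\omega$ if and only if there is a relevant element $e\in\VV$ such that
\begin{enumerate}
\item[(a)] $\mu_i(e)$ has Jordan type $\WF(\pi_i)$ for $i=1,2$;
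\item[(b)] $\bigl(\Wh_{\mu_1(e)}(\pi_1)\otimes\Wh_{\mu_2(e)}(\pi_2)\bigr)^{Z_e}\neq0$.
\end{enumerate}
\end{thm}

\subsection{An explicit formula}

To a special Jordan type $\la$ one attaches an $\FF_2$-vector space $\bA_\la$, Lusztig's canonical quotient. For $G_2$ and $\ep=1$ we use the metaplectic versions of both notions. They are recalled in \S\ref{ss:special}. For $u$ of type $\la$ there is a surjection $Z_u\to\bA_\la$, and the discriminants attached to the rational orbit of $u$ define an element $x(u)\in\bA_\la$. For $G_1$ there is a linear form $\eta$ on $\bA_\la$ with $\eta(x(u))=\disc V_1$.

For a relevant pair $(\la,\nu)$ of special types, let $H_{\la,\nu}\subset\bA_\la\times\bA_\nu$ be the image of $Z_e$, where $e$ is relevant of this type. Let $H_{\la,\nu}^\perp$ be its annihilator in the character group.

\begin{thm}\label{thm:formula}
\leavevmode
\begin{enumerate}
\item The set $\Irr^u(G_i)$ consists of representations $\pi_{\la,x,\chi}$, one for each triple in which $\la$ is a special Jordan type for $V_i$, $x\in\bA_\la$, and $\chi$ is a character of $\bA_\la$. For $i=1$ we require $\eta(x)=\disc V_1$. They are characterized by $\WF(\pi_{\la,x,\chi})=\la$ and
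\begin{equation}\label{eq:kaw}
\Wh_u(\pi_{\la,x,\chi})\cong\begin{cases}\chi&\text{if }x(u)=x,\\0&\text{otherwise,}\end{cases}
\qquad\text{for $u$ of type $\la$.}
\end{equation}
\item With $(\la,\nu)$ running over the relevant pairs of special types,
\begin{equation}\label{eq:formula}
\omega^u\cong\bigoplus_{(\la,\nu)}\ \bigoplus_{\substack{(x_1,x_2)\in H_{\la,\nu}\\ \eta(x_1)=\disc V_1}}\ \bigoplus_{(\chi_1,\chi_2)\in H_{\la,\nu}^\perp}\pi_{\la,x_1,\chi_1}\boxtimes\pi_{\nu,x_2,\chi_2}.
\end{equation}
\end{enumerate}
\end{thm}

The condition on $(\chi_1,\chi_2)$ is the one that defines the relevant quintuples of \cite{MQYZ}. The condition on $(x_1,x_2)$ records which rational orbits are joined by the moment map. Theorems \ref{thm:main} and \ref{thm:formula} are proved in \S\ref{ss:proof}.

\begin{exam}
Let $\dim V_1=2$ and $\dim V_2=4$, so that $\la=(1,1)$ and $\bA_\la=\FF_2$. For $\nu=(1^4)$ we have $H_{\la,\nu}=0$. Thus the characters $1$ and $\det$ of the split group $\rO_2^+$ both correspond to the trivial representation. For $\nu=(2,2)$, the group $H_{\la,\nu}$ is the diagonal in $\FF_2\times\FF_2$. It matches the four characters $1,\det$ of $\rO_2^\pm$ with the four unipotent representations of wave front set $(2,2)$. In particular, the character $\det$ of $\rO_2^-$ is matched with the cuspidal one.
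\end{exam}

\subsection{Arbitrary irreducible representations}

Pan \cite{Pan2} reduced the whole theta correspondence to its unipotent part. The reduction passes to smaller groups, and the wave front sets of the original representations need not be special. They are nevertheless controlled by the moment map of $\VV$ itself.

\begin{thm}\label{thm:wf}
For every irreducible constituent $\pi_1\boxtimes\pi_2$ of $\omega$, the pair $(\WF(\pi_1),\WF(\pi_2))$ is relevant. In particular, corresponding parts of these two partitions differ by at most $1$.
\end{thm}

Remark \ref{rem:sharp} shows that not every relevant pair arises in this way, and that Theorem \ref{thm:main} is false for arbitrary irreducible representations.

\subsection{Sketch of proofs}

We take the combinatorial rule of \cite{AMR,Pan1,MQZ} as an input. It says that two representations correspond when the entries of their symbols differ by $\pm\frac12$. We encode such pairs of symbols by two-colourings of one sequence. A triangular change of variables separates the constraints on a colouring into a condition on $(x_1,x_2)$ and a condition on $(\chi_1,\chi_2)$. This gives \eqref{eq:formula} for combinatorially defined labels. The organization of the rule by families of symbols is due to Pan \cite{Pan1}. Its relation to the Springer correspondence was also studied in \cite{AKP,Epe}.

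We then identify the labels with Whittaker models, by an induction that removes one column of $\la$ at a time. The tool is the transfer of Whittaker models under theta lifting found by Gomez and Zhu \cite{GZ,Zhu}. Inductions on columns are familiar from real groups \cite{BMSZ}. Wang \cite{Wang} gave a finite-field version of the transfer in his study of rational wave front sets, and Li and Wang \cite{LiW} study the dimensions of the models. We need the exact action of $Z_e$ for every odd $q$, so we include a proof. Formula \eqref{eq:kaw} is a version of a conjecture of Kawanaka \cite{Kaw}; see \cite{Lus92,BDT} for results on connected groups.

For Theorem \ref{thm:wf}, we express relevance by a condition on Springer representations that is stable under truncated induction.

\subsection{Future directions}

We do not know whether conditions (a) and (b) of Theorem \ref{thm:main} remain necessary for arbitrary irreducible representations. Theorem \ref{thm:wf} is the geometric part of that assertion. It would also be desirable to prove Theorem \ref{thm:main} without symbols, in the spirit of the sheaf-theoretic proof in \cite{MQYZ}.

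\subsection{Organization of the paper}

Section \ref{sec:orbits} treats nilpotent orbits and Whittaker models. Section \ref{sec:symbols} proves \eqref{eq:formula} in terms of symbols. Section \ref{sec:descent} computes the Whittaker models and completes the proofs of Theorems \ref{thm:main} and \ref{thm:formula}. Section \ref{sec:wf} proves Theorem \ref{thm:wf}.

\section{Relevant orbits and Whittaker models}\label{sec:orbits}

In this section $V$ is one of $V_1,V_2$, with isometry group $G$ and Lie algebra $\frg$. Partitions are padded with infinitely many zeros. An integer $t\ge0$ is \emph{good} if it is odd and $V=V_1$, or if it is even and $V=V_2$. Otherwise it is \emph{bad}.

\subsection{Nilpotent elements}\label{ss:rows}

A nilpotent $u\in\frg$ has an \emph{adapted grading} $V=\bigoplus V(j)$. This means that $V(i)\perp V(j)$ for $i+j\ne0$, that $u$ has degree $2$, and that $u^j:V(-j)\to V(j)$ is bijective for $j\ge0$. The grading is unique up to the centralizer of $u$. We let $Z_u$ be the subgroup of $G$ fixing $u$ and the grading.

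For good $t>0$, let $M_t$ be the following quadratic space inside the sum of the Jordan blocks of size $t$. If $V=V_1$, it is the part of degree $0$, with the restricted form. If $V=V_2$, it is the part of degree $-1$, with the form $\ip{uv}{w}$. Then $Z_u$ is the product of the $\rO(M_t)$ and of one symplectic group for each bad part. The spaces $M_t$ can be prescribed freely, except that $\disc\bigoplus M_t=\disc V_1$ when $V=V_1$. See \cite[IV.2]{SS}.

We identify $v_1\otimes v_2$ with the map $\ip{v_1}{\cdot}v_2$, and define $T^*$ by $\ip{Tv}{w}=\ip{v}{T^*w}$. Put $(u,Y)=\frac12\tr(uY)$ on $\End(V_1)$ and $(u,Y)=-\frac12\tr(uY)$ on $\End(V_2)$. If $Y\in\End(V_i)$ acts on the $i$-th tensor factor, then
\begin{equation}\label{eq:moment}
\tfrac12\ip{YT}{T}=(\mu_i(T),Y).
\end{equation}

Nilpotent elements $e\in\VV$ have the following normal form \cite[\S6]{KP}; see also \cite[Appendix C]{MQYZ}. It is obtained by splitting off the longest Jordan blocks of $e\oplus e^*$ as in \cite[IV.2]{SS}, which only requires $2$ to be invertible. A row $(s,t)$ is a Jordan block of $e\oplus e^*$ whose basis vectors lie alternately in $V_1$ and $V_2$, with $s$ of them in $V_1$ and $t$ in $V_2$. The space $V_1\oplus V_2$ is an orthogonal sum over the types $(s,t)$.
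\begin{itemize}
\item For $s\ne t$, the multiplicity space $M_{s,t}$ carries a non-degenerate form. It is symmetric if $s$ is odd and alternating if $s$ is even.
\item For $s=t$ there are two kinds of rows, according to where they start. They span two dual isotropic subspaces.
\end{itemize}
Any such data define a nilpotent element. The group $Z_e$ is the product of the isometry groups of the $M_{s,t}$ with $s\neq t$, and of one general linear group for each type $(t,t)$. The decomposition gives adapted gradings for $u_i=\mu_i(e)$ and maps $Z_e\to Z_{u_i}$.

For a Jordan type $\la$, group the bad parts from the left into consecutive pairs $(t,t)$, and replace each pair by $(t-1,t+1)$. Zeros are included if they are bad. We denote the resulting sequence by $\tla$.

\begin{lemma}\label{lem:relevant}
For Jordan types $\la$ of $V_1$ and $\nu$ of $V_2$, the following are equivalent.
\begin{enumerate}
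\item The pair $(\la,\nu)$ is relevant.
\item We have $|\la_i-\nu_i|\le1$ for all $i$, and every pair $(\la_i,\nu_i)\ne(0,0)$ with a bad entry occurs for an even number of indices $i$.
\item We have $|\tla_i-\tnu_i|=1$ for all $i$.
\end{enumerate}
The rows of a relevant element of type $(\la,\nu)$ are the non-zero pairs $(\la_i,\nu_i)$.
\end{lemma}

\begin{proof}
Two rows are incomparable for the product order only if they are $(t,t+1)$ and $(t+1,t)$. So an element is relevant exactly when its rows can be listed with both entries weakly decreasing. With the normal form, this gives the last assertion and the equivalence of (1) and (2).

Assume (2). The indices split into singletons, at which both entries are good, and doublets $\{i,i+1\}$ carrying two equal pairs with a bad entry. The bad parts are paired along these doublets. At a singleton neither entry changes. At a doublet with two bad entries both change in the same way. In these two cases $|\la_i-\nu_i|=1$. At any other doublet $\la_i=\nu_i$, and exactly one entry changes. This gives (3).

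Assume (3), and suppose that the indices less than $i$ have been split into such singletons and doublets. If $\la_i$ and $\nu_i$ are both good, they differ by $1$, and $i$ is a singleton. If both are bad, they differ by $1$, and $\{i,i+1\}$ is a doublet. Suppose that $\la_i$ is good and $\nu_i=\nu_{i+1}=t$ is bad. Then $\la_i\le t$ and $\tla_{i+1}\ge t$ by (3). Also $\tla_{i+1}\le\la_{i+1}\le\la_i$, since $i+1$ is not the second index of a bad pair of $\la$. Hence $\la_i=\la_{i+1}=t$, and we again have a doublet. The remaining case is symmetric, and (2) follows.
\end{proof}

The parity condition in (2) cannot be dropped, as $\la=(2,2,1,1)$, $\nu=(2,1,1)$ shows. It should be added to the criterion stated in \cite[\S2.4]{MQYZ}.

\subsection{Special partitions and their canonical quotients}\label{ss:special}

For $j\ge1$, the $j$-th \emph{couple} of a Jordan type $\la$ is
\[
(\la_j^+,\la_j^-)=(\la_{2j-1-\ep},\la_{2j-\ep}).
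\]
Here $\la_0=\infty$, which counts as good. We call $\la$ \emph{special} if each couple consists either of two good parts or of two equal bad parts. We call the couple good or bad accordingly. This is the usual notion, except for $V_2$ and $\ep=1$, where it is the metaplectic one \cite{JLS}.

Let $\la$ be special. Two good couples $j$ and $j+1$ are \emph{joined} if $\la_j^-=\la_{j+1}^+$. The resulting intervals of good couples are the \emph{blocks}, ordered by their position. For $V_1$ all blocks are finite. For $V_2$ there is one infinite block, which contains the zeros.

Let $\bA_\la$ be the $\FF_2$-vector space with basis the finite blocks, and let $\eta:\bA_\la\to\FF_2$ be the sum of the coordinates. This is the explicit form of Lusztig's quotient \cite[\S13.1]{Lus84}, \cite{Som}, taken for the full isometry group. We identify characters of $\bA_\la$ with $\FF_2$-valued functions on the finite blocks. An infinite block represents $0\in\bA_\la$.

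Each good part $t$ belongs to one block. For $u$ of type $\la$, define $Z_u\to\bA_\la$ by sending the reflections of $\rO(M_t)$ to that block, and the symplectic factors to $0$. Define $x(u)\in\bA_\la$ by
\[
x(u)_b=\disc\bigoplus_{t\in b}M_t .
\]
The discriminant is additive on orthogonal sums with at most one summand of odd dimension. Hence $\eta(x(u))=\disc V_1$ when $V=V_1$. Subject to this, every element of $\bA_\la$ is of the form $x(u)$.

Let $(\la,\nu)$ be a relevant pair of special types. Call $j$ \emph{doubly good} if the $j$-th couples of $\la$ and $\nu$ are both good. For such $j$, let $h_j\in\bA_\la\times\bA_\nu$ be the pair of blocks containing $j$. Let $H_{\la,\nu}$ be the span of the $h_j$.

\begin{lemma}\label{lem:H}
If $e\in\VV$ is relevant of type $(\la,\nu)$, then the image of $Z_e$ in $\bA_\la\times\bA_\nu$ is $H_{\la,\nu}$. As $e$ varies, $(x(\mu_1(e)),x(\mu_2(e)))$ runs through the elements $(x_1,x_2)\in H_{\la,\nu}$ with $\eta(x_1)=\disc V_1$.
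\end{lemma}

\begin{proof}
A reflection of $\rO(M_{s,t})$ maps to $h_j$, where $j$ is any couple containing a row $(s,t)$. The other factors of $Z_e$ map to zero. This proves the first assertion.

For $s$ odd and $t$ even, identify $M_{s,t}$ with the part of its summand lying in $V_1(0)$. It is an orthogonal summand of the space $M_s$ of $\mu_1(e)$. If $t>0$, it is also an orthogonal summand of the space $M_t$ of $\mu_2(e)$, because $\ip{e^*v}{e^*w}=\ip{ee^*v}{w}$. The rows $(t,t)$ contribute hyperbolic summands. Diagonalize the forms on the $M_{s,t}$, attaching one diagonal entry to each row. Let $d_j$ be the discriminant of the form spanned by the entries in a doubly good couple $j$. Then
\[
(x(\mu_1(e)),x(\mu_2(e)))=\sum_j d_jh_j,\qquad \disc V_1=\sum_jd_j .
\]
The $d_j$ can be chosen freely, which proves the second assertion.
\end{proof}

\subsection{Weil representations and Whittaker models}\label{ss:wh}

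For a symplectic space $W$, let $\omega_W$ be the Weil representation of \cite{Ger}. Its space carries Heisenberg operators with
\[
\rho(w)\rho(w')=\psi(\tfrac12\ip{w}{w'})\rho(w+w'),\qquad \omega_W(g)\rho(w)\omega_W(g)^{-1}=\rho(gw).
\]
We use the following standard facts \cite{Ger}.
\begin{enumerate}
\item[(W1)] We have $\omega_{W\oplus W'}=\omega_W\otimes\omega_{W'}$. The dual of $\omega_W$ is $\omega_{W^-}$, where $W^-$ has the opposite form. The character of $\omega_W$ vanishes nowhere.
\item[(W2)] For isotropic $I\subset W$, the space $\omega_W^I$ of $\rho(I)$-fixed vectors is $\omega_{I^\perp/I}$, up to a quadratic character of the stabilizer of $I$.
\item[(W3)] Let $r$ be an involution whose $(-1)$-eigenspace has dimension $2d$. Then $\omega_W(r)=\xi(-1)^d\Pi_r$, where $\Pi_r$ is the operator $f\mapsto f\circ r$ in the Schr\"odinger model of an $r$-stable polarization. The operators $\Pi_r$ have positive trace. They are compatible with tensor products, duals and passage to $\omega_W^I$ for $r$-stable $I$.
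\end{enumerate}
For isotropic $I\subset\VV$ we have $\omega=\bigoplus_{T\in\VV/I^\perp}\rho(T)\omega^I$. Suppose that $h\in G_1\times G_2$ is unipotent, preserves $I$ and $T+I^\perp$, and acts trivially on $I^\perp/I$. By (W2) it acts trivially on $\omega^I$. Hence it acts on $\rho(T)\omega^I\cong\omega^I$ by
\begin{equation}\label{eq:action}
\psi(\tfrac12\ip{hT}{T})\,\rho(hT-T).
\end{equation}

Let $u\in\frg$ be nilpotent, with an adapted grading. Let $U$, respectively $U_2$, be the group of $g\in G$ such that $g-1$ lowers degrees by at least $1$, respectively $2$. Write $g_{-j}$ for the component of $g$ of degree $-j$. The form $(u,[A,B])$ on $\frg(-1)$ is symplectic, and
\[
g\longmapsto\psi((u,g_{-2}))\,\rho(g_{-1})
\]
is a representation $S_u$ of $U$ on the space of $\omega_{\frg(-1)}$. It is the only irreducible representation on which $U_2$ acts by the character $\psi_u(g)=\psi((u,g_{-2}))$.

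We let $Z_u$ act on $S_u$ by $\omega_{\frg(-1)}$, twisted by powers of the determinants of the $\rO(M_t)$. The twist is chosen so that a reflection $r\in\rO(M_t)$ acts by
\begin{equation}\label{eq:norm}
\Pi_r\quad\text{if }V=V_1,\qquad\qquad \xi(-1)^{\ep t/2}\,\Pi_r\quad\text{if }V=V_2 .
\end{equation}
This is possible by (W3). Finally we put $\Wh_u(\pi)=\Hom_U(S_u,\pi)$. Its dimension is the multiplicity of $\pi$, if irreducible, in Kawanaka's generalized Gelfand--Graev representation.

\section{The correspondence in terms of symbols}\label{sec:symbols}

In this section we define the representations $\pi_{\la,x,\chi}$ combinatorially and prove \eqref{eq:formula} for them.

\subsection{Symbols}

For $k\in\frac12\ZZ$ and partitions $a,b$, the \emph{symbol} $[k;a,b]$ is the ordered pair of sequences
\[
(a_r+k-r)_{r\ge1},\qquad(b_r-k-r)_{r\ge1},
\]
called its \emph{lines}. Its \emph{charge} is $k$ and its \emph{size} is $|a|+|b|+k^2$. Two symbols are \emph{adjacent} if corresponding entries of corresponding lines always differ by $\pm\frac12$. The following is a restatement of known results.

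\begin{prop}[\cite{AMR,Pan1,MQZ}]\label{prop:input}
There are bijections $\pi\mapsto\Lambda(\pi)$ as follows.
\begin{enumerate}
\item The set $\Irr^u(G_1)$ corresponds to the symbols of size $\frac12\dim V_1-\frac\ep4$ whose charge lies in $\disc V_1+2\ZZ$ if $\ep=0$, and in $\frac12+\ZZ$ if $\ep=1$. Twisting by $\det$ exchanges the two lines.
\item The set $\Irr^u(G_2)$ corresponds to the symbols of size $\frac12\dim V_2+\frac{1-\ep}4$ whose charge lies in $\frac12+2\ZZ$ if $\ep=0$, and in $\ZZ$ if $\ep=1$. This bijection depends on $V_1$ only through $\ep$.
\item The representation $\pi_1\boxtimes\pi_2$ occurs in $\omega$ if and only if $\Lambda(\pi_1)$ and $\Lambda(\pi_2)$ are adjacent and their charges satisfy $k_2-k_1=\frac12(-1)^{\disc V_1}$. It then has multiplicity one.
\end{enumerate}
\end{prop}

\begin{proof}
First occurrence matches the cuspidal members of $\Irr^u$ in the Witt towers of $V_1$ and $V_2$. The matched pairs are indexed by the numbers $k$ in the set of charges listed in (1). They live on spaces of dimensions $2k^2+\frac\ep2$ and $2(k+\frac12)^2-\frac{1-\ep}2$; see \cite[Theorem 5.2]{AM} and \cite{LW,Pan2}.

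By \cite[Theorem 1.2]{MQZ}, the two Harish-Chandra series above such a pair have Hecke algebras of type $B$ with parameters $q^{2k}$ and $q^{-2k-1}$. They are thereby labelled by bipartitions $(\alpha,\beta)$ and $(\alpha',\beta')$. By \cite[Theorem 1.4]{MQZ}, the correspondence is multiplicity free, and two labels correspond exactly when $\beta/\alpha'$ and $\beta'/\alpha$ are horizontal strips. This says that
\[
[k;\beta^t,\alpha^t]\quad\text{and}\quad[k+\tfrac12;\alpha'^t,\beta'^t]
\]
are adjacent. Take these as $\Lambda(\pi_1)$ and $\Lambda(\pi_2)$ if $\disc V_1=0$. Exchange the lines of both if $\disc V_1=1$.

Passing to the companion Witt tower inverts the Hecke parameter and exchanges the two components of a label; see the discussion following \cite[Theorem 1.2]{MQZ}. For $G_1$ this passage is the twist by $\det$, and for $G_2$ it is the change of $\disc V_1$. This gives the last assertions of (1) and (2).
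\end{proof}

\subsection{Colourings}

Let $\la$ be special, and define $\tla_j^\pm$ in the same way as $\la_j^\pm$. Put
\begin{equation}\label{eq:z}
z_j^\pm=\tfrac12(\tla_j^\pm\pm1)-j+\tfrac\ep2 .
\end{equation}
Thus $z_1^+=\infty$ if $\ep=1$. We have $z_1^+\ge z_1^-\ge z_2^+\ge\cdots$.\begin{itemize}
\item The equality $z_j^+=z_j^-$ holds exactly when the couple $j$ is bad.
\item The equality $z_j^-=z_{j+1}^+$ holds exactly when $j$ and $j+1$ are joined.
\end{itemize}
So the entries occurring only once, the \emph{singles}, are the first entry of each block and the last entry of each finite block.

A \emph{colouring} of $\la$ is a family $f_j^\pm\in\FF_2$ which takes the same value at equal entries. It defines a symbol as follows. Where $f=0$, put $z_j^+$ in the first line and $z_j^-$ in the second. Where $f=1$, do the opposite. Discard the entry $\infty$. Every symbol with these entries arises in this way. Two colourings give the same symbol exactly when they agree on the finite singles.

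We make the invertible change of variables
\begin{equation}\label{eq:change}
x(j)=f_j^++f_j^-,\qquad \chi(j)=f_j^++\sum_{i<j}x(i).
\end{equation}
Then $\chi(j)+\chi(j+1)=f_j^-+f_{j+1}^+$. Therefore
\begin{equation}\label{eq:colour}
f\text{ is a colouring}\iff x(\cdot)\text{ vanishes on bad couples and }\chi(\cdot)\text{ is constant on blocks.}
\end{equation}
Call $f$ \emph{normalized} if $\chi(\cdot)$ vanishes on the infinite block, when there is one. Its \emph{label} is then the pair $(x,\chi)$, where $x_b=\sum_{j\in b}x(j)$ and $\chi_b$ is the value of $\chi(\cdot)$ on the finite block $b$. The values of $f$ at the first and the last entry of a block $b$ are
\begin{equation}\label{eq:singles}
\chi_b+\sum_{b'<b}x_{b'}\qquad\text{and}\qquad\chi_b+\sum_{b'\le b}x_{b'} .
\end{equation}
So the symbol of $f$ depends only on the label. We denote it by $\Lambda(\la,x,\chi)$.

\begin{lemma}\label{lem:labels}
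The map $(\la,x,\chi)\mapsto\Lambda(\la,x,\chi)$ is a bijection from the set of triples in Theorem \ref{thm:formula}(1) onto the set of symbols attached to $G_i$ in Proposition \ref{prop:input}.
\end{lemma}

\begin{proof}
For $V_1$, the colouring $f=0$ gives a symbol of charge $-\ep/2$ whose partitions have the parts $\frac12(\tla_j^\pm\pm1)$. For $V_2$, it gives a symbol of charge $(1-\ep)/2$ whose partitions have the parts $\frac12\tla_j^\pm$. In both cases the size is the required one.

Consider any symbol of charge $k$, and a very negative $t\in k+\ZZ$. There are $-2t$ entries that are at least $t$, and their sum is the size plus $t-t^2$. Thus moving a single to the other line preserves the size. It changes the charge by $\pm1$.

Conversely, take a symbol from Proposition \ref{prop:input}. List its entries in decreasing order, preceded by $\infty$ if $\ep=1$, and solve \eqref{eq:z} for $\tla$. Where $z_j^+=z_j^-$, the couple of $\tla$ has the form $(t-1,t+1)$; replace it by $(t,t)$. The result is weakly decreasing because no entry occurs three times. It ends in zeros by the count just made. So the entries come from a unique special partition, which has the right size.

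Now fix $\la$. By \eqref{eq:singles}, labels correspond bijectively to all functions on the singles in the case of $V_1$, and the sum of such a function is $\eta(x)$. In the case of $V_2$ they correspond to the functions with sum zero. If $\ep=0$, the sum determines the charge modulo $2$, as required. If $\ep=1$, the sum determines the value at the discarded single $\infty$, and the other values are arbitrary.
\end{proof}

We define $\pi_{\la,x,\chi}$ to be the representation with symbol $\Lambda(\la,x,\chi)$. Adding $1$ to a colouring fixes $x(\cdot)$ and adds $1$ to $\chi(\cdot)$. So for $G_1$ we have
\begin{equation}\label{eq:det}
\pi_{\la,x,\chi}\otimes\det=\pi_{\la,x,\chi\cdot\det},
\end{equation}
where $\det$ also denotes the character $(-1)^\eta$ of $\bA_\la$. Its pull-back to $Z_u$ is the determinant on $V_1$, since good parts are odd.

\subsection{The decomposition of $\omega^u$}

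\begin{prop}\label{prop:formula}
Formula \eqref{eq:formula} holds for the representations just defined.
\end{prop}

\begin{proof}
Let $\la$ and $\nu$ be special types for $V_1$ and $V_2$, with sequences $z$ and $z'$. We first claim that two symbols with these entries are adjacent if and only if $(\la,\nu)$ is relevant and the symbols come from a common colouring.

By \eqref{eq:z} and Lemma \ref{lem:relevant}, relevance means that corresponding finite terms of $z$ and $z'$ differ by $\pm\frac12$. So the condition is sufficient. Conversely, pair the corresponding entries of two adjacent symbols. Let $(y_1,y_1')$ and $(y_2,y_2')$ be two of the pairs. If $y_1>y_2$, then $y_1'\ge y_1-\frac12\ge y_2+\frac12\ge y_2'$. So the pairs can be listed with both entries weakly decreasing, and they are then the pairs of corresponding terms of $z$ and $z'$. Recording the line of each pair gives a common colouring. This proves the claim.

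Let $(\la,\nu)$ be relevant. By \eqref{eq:colour}, a common colouring consists of two independent data:
\begin{itemize}
\item a function $x(\cdot)$ supported on the doubly good couples;
\item a function $\chi(\cdot)$ constant on the blocks of $\la$ and on the blocks of $\nu$.
\end{itemize}
We may assume that it is normalized for $\nu$. If $\ep=0$, this is forced by the charge of the second symbol: the sum of $f$ over the singles of $\nu$ is the value of $\chi(\cdot)$ on the infinite block. If $\ep=1$, we may change $f_1^+$, which adds $1$ to $\chi(\cdot)$ and alters neither symbol.

The two labels satisfy $(x_1,x_2)=\sum_jx(j)h_j$. So $(x_1,x_2)$ runs through $H_{\la,\nu}$. Given $(\chi_1,\chi_2)$, a function $\chi(\cdot)$ inducing both exists exactly when they agree on every doubly good couple. This says that $(\chi_1,\chi_2)\in H_{\la,\nu}^\perp$.

It remains to examine the charges. For large $j$, \eqref{eq:change} gives $f_j^+=f_j^-=\sum_ix(i)=\eta(x_1)$, while $z_j'^\pm-z_j^\pm=\pm\frac12$. Hence $k_2-k_1=\frac12(-1)^{\eta(x_1)}$. The condition on charges in Proposition \ref{prop:input}(3) is therefore $\eta(x_1)=\disc V_1$. We conclude by Lemma \ref{lem:labels}.
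\end{proof}

\section{Descent of Whittaker models}\label{sec:descent}

In this section $V,V'$ are the spaces $V_1,V_2$ in either order, and objects attached to $V'$ carry a prime. We write $\mu$ and $\mu'$ for the two components of the moment map, and list the $V$-entry of a row first. For $\pi\in\Irr(G)$, put $\Theta(\pi)=\Hom_G(\pi,\omega)$.

\subsection{Descent of nilpotent elements}

For $T\in\VV$, let $T^\flat:V'\to V$ be whichever of $T,T^*$ has this direction. There is a sign $c$, independent of $T$, such that
\begin{equation}\label{eq:gram}
\ip{T^\flat w}{T^\flat w'}=c\ip{\mu'(T)w}{w'} .
\end{equation}
Let $u'\in\frg'$ be nilpotent, with an adapted grading. Give $V_\natural=V'/\ker u'$ the form $c\ip{u'w}{w'}$. Suppose that there is an isometry $V\cong V_\natural\oplus K$. Then the map $V'\to V_\natural\subset V$ is $e^\flat$ for an element $e$ with $\mu'(e)=u'$. We call $e$ a \emph{descent} of $u'$, and put $u=\mu(e)$.

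The element $e$ has a row $(t-1,t)$ for each part $t$ of $u'$, and $\dim K$ rows $(1,0)$. It is relevant exactly when $K=0$ or $u'$ has no part $1$. We have $Z_e=Z_{u'}\times G(K)$, where $G(K)$ is the isometry group of $K$. The grading with $V_\natural(j+1)=e^\flat V'(j)$ and $K\subset V(0)$ is adapted to $u$. The element $e$ has degree $1$ for the total grading of $\VV$.

The following is the version of the theorem of Gomez and Zhu \cite{GZ,Zhu} that we need; compare \cite[\S8]{Wang}.

\begin{prop}\label{prop:GZ}
Let $\pi\in\Irr(G)$.
\begin{enumerate}
\item If $\Wh_{u'}(\Theta(\pi))\neq0$, then $u'$ has a descent $e$, and $\Wh_u(\pi)\ne0$.
\item If $u'$ has a relevant descent $e$, then $\Wh_{u'}(\Theta(\pi))\cong(\Wh_u(\pi)^\vee)^{G(K)}$ as representations of $Z_{u'}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X=V'(<0)$ and $I_0=V\otimes X$. Cosets $T+I_0^\perp$ correspond to maps $R=T^\flat|_X\in\Hom(X,V)$. We write $\omega_R=\rho(T)\omega^{I_0}$, so that $\omega=\bigoplus_R\omega_R$. Let $P$ be the projector onto the $\psi_{u'}$-eigenspace of $U_2'$ in $\omega$.

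\emph{Step 1: if $R$ is not injective, then $P\omega_R=0$.} Let $0\ne w\in\ker R$, with component of highest degree $w_{-j}\in V'(-j)$. Since $j\ge1$, we have $u'w_{-j}\ne0$. Choose $y\in V'(j-2)$ with $\ip{y}{u'w_{-j}}\neq0$. The operator
\[
Y:v\longmapsto\ip{y}{v}w-\ip{v}{w}y
\]
lies in $\frg'$ and lowers degrees by at least $2$. It kills $w$, maps $w^\perp$ into $Fw$, and satisfies $(u',Y)=\pm\ip{y}{u'w_{-j}}\ne0$. So the Cayley transform of a suitable multiple of $Y$ is an element $n\in U_2'$ with $\psi_{u'}(n)\ne1$. By (W2), $n$ acts trivially on $\omega^{V\otimes w}$, which contains $\omega_R$. Hence $P\omega_R=0$.

\emph{Step 2: only one $G$-orbit contributes.} Let $Y\in\frg'$ have image in $X$ and kill $X^\perp$. Then $1+Y\in U_2'$. By \eqref{eq:moment} and \eqref{eq:action}, it acts on $\omega_R$ by $\psi((\mu'(T),Y))$. In view of \eqref{eq:gram}, we have $P\omega_R=0$ unless
\[
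\ip{Rw}{Rw'}=c\ip{u'w}{w'}\qquad(w,w'\in X).
\]
Let $\Omega$ be the set of injective maps with this property. It is stable under $Z_{u'}U'$. By Witt's theorem, it is empty or a single $G$-orbit. The space $X$ embeds in $V_\natural$ as $V_\natural(\le0)$, and an element of $\Omega$ extends to an isometric embedding of $V_\natural$. Thus $\Wh_{u'}(\omega)=0$ unless $u'$ has a descent $e$. From now on we fix $e$, and put $R=e^\flat|_X$.

\emph{Step 3: Frobenius reciprocity.} The stabilizer of $R$ in $G\times U'$ is
\[
Q=\{(g,n)\mid gR=R\circ n|_X\}.
\]
The map $R$ identifies $X$ with $V(<0)\oplus V_\natural(0)$, and $U'$ induces on $X$ the whole unipotent group of its degree filtration. Hence the image of $Q$ in $G$ is $U\rtimes G(K)$. The kernel is the subgroup $N\subset U'$ acting trivially on $X$. We obtain a $Z_e$-equivariant isomorphism
\begin{equation}\label{eq:frob}
\Wh_{u'}(\Theta(\pi))\cong\Hom_{U\rtimes G(K)}(\pi,\Sigma),\qquad\Sigma=(S_{u'}^\vee\otimes\omega_R)^N .
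\end{equation}

\emph{Step 4: $U_2$ acts on $\Sigma$ by $\psi_u$.} Put $I=I_0\oplus(V(<0)\otimes V'(0))$. This isotropic subspace is stable under $Q$, and $I^\perp/I=V(0)\otimes V'(0)$. We have
\[
\omega_R=\bigoplus_{S\in V(>0)\otimes V'(0)}\rho(e+S)\,\omega^I .
\]
For $n\in N\cap U_2'$ we have $n(e+S)-(e+S)\in I$. By \eqref{eq:action}, $n$ acts on the summand indexed by $S$ through the scalar
\[
\psi\bigl(\tfrac12\ip{n(e+S)}{e+S}\bigr)=\psi_{u'}(n)\,\psi(\ip{ne-e}{S}).
\]
As $n$ varies, the component of $ne-e$ in $V\otimes V'(0)$ fills $V(<0)\otimes V'(0)$, because $e^\flat:V'(-j)\to V(1-j)$ is bijective for $j\ge2$. So the $\psi_{u'}$-eigenspace of $N\cap U_2'$ in $\omega_R$ is $\rho(e)\omega^I$. In particular $Q$ preserves $e+I^\perp$, and
\[
\Sigma=(S_{u'}^\vee\otimes\rho(e)\omega^I)^N .
\]
Any $g\in U_2$ lifts to an element $h=(g,n)\in Q$ with $n\in U_2'$. Then $he-e$ lies in $I^\perp$ and has only components of negative degree, so it lies in $I$. By \eqref{eq:moment} and \eqref{eq:action}, $h$ acts on $\rho(e)\omega^I$ by $\psi_u(g)\psi_{u'}(n)$. Hence $g$ acts on $\Sigma$ by $\psi_u(g)$. It follows that $\Sigma|_U$ is a multiple of $S_u$. With \eqref{eq:frob}, this proves (1).

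\emph{Step 5: $\Sigma\cong S_u$ if $e$ is relevant.} The space $S_{u'}^\vee\otimes\rho(e)\omega^I$ is the Heisenberg representation of $\frg'(-1)^-\oplus I^\perp/I$. By \eqref{eq:action}, an element $h=(g,n)$ of $Q\cap(U\times U')$ acts on it by a scalar multiple of $\rho(\phi(h))$, where
\[
\phi(h)=(n_{-1},\ he-e\bmod I).
\]
This vector depends linearly on $(g_{-1},n_{-1})$. For $h\in N$ the scalar is $1$, by \eqref{eq:moment}. So $D=\phi(N)$ is an isotropic subspace of dimension $\dim V'(-1)\dim V'(0)$, and $\Sigma$ is the Heisenberg representation of $D^\perp/D$. By Step 4, $\phi$ induces a $Z_e$-equivariant linear map $\frg(-1)\to D^\perp/D$ which preserves the symplectic forms.

We have $\dim\frg(-1)=\sum_{j\le0}\dim V(j)\dim V(j-1)$, and similarly for $\frg'$. Also $\dim V(j+1)=\dim V'(j)$ for $j\le-2$, and $\dim V(0)=\dim V'(-1)+\dim K$. Therefore
\[
\dim D^\perp/D-\dim\frg(-1)=\dim K\cdot(\dim V'(0)-\dim V'(-2)).
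\]
The last factor is the number of parts $1$ of $u'$. If $e$ is relevant, the product vanishes, and $\frg(-1)\cong D^\perp/D$. Then $\Sigma\cong S_u\otimes\delta$ as representations of $Z_e\ltimes U$, for a character $\delta$ of $Z_e$.

By (W1) and (W2), $Z_e$ acts on both $\Sigma$ and $S_u$ by quadratic twists of $\omega_{\frg(-1)}$, whose character has no zeros. So $\delta$ is quadratic, and hence trivial on the symplectic factors of $Z_e$. Let $r$ be a reflection in an orthogonal factor. Its $(-1)$-eigenspaces in $V_1$ and $V_2$ have an odd dimension $s$ and an even dimension $t$. Its $(-1)$-eigenspace in $\VV$ has dimension
\[
s(\dim V_2-t)+(\dim V_1-s)t .
\]
By (W3) and the twist in the definition of $\omega$, it acts on $\omega$ by $\xi(-1)^{\ep t/2}\Pi_r$. Comparing with \eqref{eq:norm}, we see that its traces on $\Sigma$ and $S_u$ have the same sign. Thus $\delta(r)=1$. Reflections generate the orthogonal factors, so $\delta=1$. Now (2) follows from \eqref{eq:frob}.
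\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Lemma \ref{lem:labels} and Proposition \ref{prop:formula}, it remains to prove two assertions about $\pi'=\pi_{\nu,x',\chi'}\in\Irr^u(G')$:
\begin{enumerate}
\item[(A)] if $\Wh_{u'}(\pi')\ne0$, then the type of $u'$ is at most $\nu$;
\item[(B)] formula \eqref{eq:kaw} holds for $\pi'$.
\end{enumerate}
We fix $\ep$, and prove first (A) and then (B) by induction on $\nu_1$, for both groups at once. Both are clear if $\nu$ is empty. Let $\nu$ have $r>0$ non-zero parts.

\emph{Removing a column.} If $r\equiv\ep\pmod2$, put $\la=(\nu_1-1,\dots,\nu_r-1)$. Otherwise $V'$ is symplectic, and $\nu_r$ shares a couple with $0$, so it is even. In this case put $\la=(\nu_1-1,\dots,\nu_r-1,1)$. In both cases $\la$ is a special type for the other kind of space, $\la_1<\nu_1$, and $\la$ and $\nu$ form a relevant pair.

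Use the superscripts $o$ and $s$ for the orthogonal and the symplectic member of this pair. The doubly good couples are precisely the good couples of the orthogonal member. Two of them are joined for one partition exactly when they are joined for the other. So $H$ is the graph of a surjection $p:\bA^o\to\bA^s$. It matches the finite blocks bijectively, with at most one exception: a block $b_0$ containing a row with orthogonal entry $1$ and symplectic entry $0$ is sent to $0$. Since $\eta(b_0)=1$, an element of $\bA^o$ is determined by its images under $p$ and $\eta$. The group $H^\perp$ consists of the pairs $(\chi^s\circ p,\chi^s)$.

If $V'$ is orthogonal, \eqref{eq:det} allows us to assume that $\chi'$ is trivial on $\ker p$. We can then choose a label $(x,\chi)$ for $\la$ such that
\[
x^s=p(x^o),\qquad\chi^o=\chi^s\circ p .
\]
Let $\pi=\pi_{\la,x,\chi}$, on a space $V$ of dimension $|\la|$, with discriminant $\eta(x)$ if it is orthogonal. By Proposition \ref{prop:formula}, $\pi'$ occurs once in $\Theta(\pi)$, and it is the only constituent whose label has the partition $\nu$.

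\emph{Proof of (A).} Let $u'$ have type $\kappa'$, with $\Wh_{u'}(\pi')\ne0$. By Proposition \ref{prop:GZ}(1), $u'$ has a descent with $\Wh_u(\pi)\ne0$. The type $\kappa$ of $u$ satisfies $\kappa_i\ge\kappa_i'-1$, and $\kappa\le\la$ by induction. For $j\le r$ we get
\[
\sum_{i\le j}\kappa_i'\le\sum_{i\le j}(\la_i+1)=\sum_{i\le j}\nu_i .
\]
As $\nu$ has only $r$ parts, this gives $\kappa'\le\nu$.

\emph{Proof of (B).} Let $u'$ have type $\nu$. The partition $\nu'$ of any other constituent of $\Theta(\pi)$ forms a relevant pair with $\la$. So $\nu_i'\le\la_i+1=\nu_i$ for $i\le r$, and therefore $\nu'<\nu$. By (A),
\[
\Wh_{u'}(\pi')=\Wh_{u'}(\Theta(\pi)).
\]

Suppose that $u'$ has no descent to $V$. This happens only if $V$ is orthogonal, $\dim V_\natural=\dim V$, and $\disc V_\natural\ne\disc V$. In that case $p$ is bijective, $\disc V_\natural=\eta(x(u'))$ and $\disc V=\eta(x')$. So $x(u')\ne x'$, and $\Wh_{u'}(\pi')=0$ by Proposition \ref{prop:GZ}(1), as required.

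Suppose that $u'$ has a descent $e$. For dimension reasons $u$ has type $\la$, and $e$ is relevant. Lemma \ref{lem:H} gives $x(u^s)=p(x(u^o))$. Moreover $\eta(x(u^o))=\disc V_1=\eta(x^o)$. So the conditions $x(u)=x$ and $x(u')=x'$ are equivalent. By induction, $\Wh_u(\pi)$ is $\chi$ if they hold, and zero otherwise. The character $\chi\otimes\chi'$ is trivial on $Z_e=Z_{u'}\times G(K)$, by Lemma \ref{lem:H}. Hence $(\chi^\vee)^{G(K)}\cong\chi'$, and (B) follows from Proposition \ref{prop:GZ}(2).

Finally, every admissible $x'$ is of the form $x(u')$. So $\WF(\pi')=\nu$, and \eqref{eq:kaw} determines the label.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\pi_1=\pi_{\la,x_1,\chi_1}$ and $\pi_2=\pi_{\nu,x_2,\chi_2}$. By Theorem \ref{thm:formula}(1), a relevant element $e$ satisfies (a) and (b) exactly when it has type $(\la,\nu)$, we have $x(\mu_i(e))=x_i$ for $i=1,2$, and $\chi_1\otimes\chi_2$ is trivial on $Z_e$. By Lemma \ref{lem:H}, such an element exists if and only if $(\la,\nu)$ is relevant, $(x_1,x_2)\in H_{\la,\nu}$ and $(\chi_1,\chi_2)\in H_{\la,\nu}^\perp$. Now apply \eqref{eq:formula}.
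\end{proof}

\section{Wave front sets of arbitrary representations}\label{sec:wf}

In this section we prove Theorem \ref{thm:wf}. Let $W_n$ be the Weyl group of type $B_n$. Its irreducible representations are labelled by bipartitions $(a,b)$, with $((n),\emptyset)$ the trivial one. We write $j$ for truncated induction. We use four known results.

\subsection*{Springer representations}
The Springer representation attached to a Jordan type $\la$ and the trivial local system is the bipartition $E_\la=(a,b)$ with
\begin{equation}\label{eq:springer}
2a_r=\tla_{2r-1}+c,\qquad 2b_r=\tla_{2r}-c .
\end{equation}
Here $c=0$ for symplectic groups, $c=1$ for even orthogonal groups, and $c=-1$ for odd orthogonal groups. In the even orthogonal case, $E_\la$ denotes the truncated induction to $W_n$ of the Springer representation of $W(D_n)$. This is the algorithm of \cite[\S13.3]{Car}: passing from $\la$ to $\tla$ rearranges the numbers $\la_i-i$ so that their parities alternate.

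\subsection*{Truncated induction}
The representation $(a,b)$ is the truncated induction of the sign character of $\prod_iW(D_{a_i^t})\times\prod_iW_{b_i^t}$; see \cite[\S11.4]{Car}. By transitivity,
\begin{equation}\label{eq:j}
j_{W_m\times W_n}^{W_{m+n}}\bigl((a,b)\boxtimes(a',b')\bigr)=(a+a',b+b'),
\end{equation}
where partitions are added part by part.

\subsection*{Wave front sets}
Let $\pi$ lie in the Lusztig series of $s$. Let $W_s$ be the Weyl group of the connected centralizer of $s$, and let $\sigma$ be a unipotent representation of that group attached to $\pi$ by Jordan decomposition. Let $E(\sigma)\in\Irr(W_s)$ be the special representation in the family of the Alvis--Curtis dual of $\sigma$. Then $E_{\WF(\pi)}$ is the truncated induction of $E(\sigma)$. See \cite[\S\S10--11]{Lus92}, and \cite[\S\S13--15]{Tay} for all good characteristics. For an orthogonal group we apply this to the restriction of $\pi$ to the special orthogonal group.

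\subsection*{Pan's reduction}
Suppose that $\pi_1\boxtimes\pi_2$ occurs in $\omega$. By the main theorems of \cite{Pan2}, the two groups $W_s$ have the forms
\[
W'\times W(D_m)\ \text{ for }G_{1+\ep},\qquad W'\times W_n\ \text{ for }G_{2-\ep},
\]
with the same reflection subgroup $W'\subset W_r$. Up to sign twists on orthogonal factors, the Jordan correspondents are $\tau\boxtimes\sigma_1$ and $\tau\boxtimes\sigma_2$ respectively. Here $\tau$ is common to both, and $\sigma_1\boxtimes\sigma_2$ is a unipotent constituent of the Weil representation of a pair $(\rO^\pm_{2m},\Sp_{2n})$. The sign twists do not affect families.

\begin{proof}[Proof of Theorem \ref{thm:wf}]
Put $E_{\WF(\sigma_1)}=(a,b)$ and $E_{\WF(\sigma_2)}=(a',b')$. By Theorem \ref{thm:formula}, the pair $(\WF(\sigma_1),\WF(\sigma_2))$ is relevant. By Lemma \ref{lem:relevant} and \eqref{eq:springer}, this means that
\begin{equation}\label{eq:strips}
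a_i-a_i'\in\{0,1\},\qquad b_i'-b_i\in\{0,1\}\qquad\text{for all }i .
\end{equation}
Let $(\alpha,\beta)$ be the truncated induction of $E(\tau)$ from $W'$ to $W_r$. By transitivity and \eqref{eq:j},
\[
E_{\WF(\pi_{1+\ep})}=(a+\alpha,\,b+\beta),\qquad E_{\WF(\pi_{2-\ep})}=(a'+\alpha,\,b'+\beta).
\]
Write $\la=\WF(\pi_1)$ and $\nu=\WF(\pi_2)$. In both parities, \eqref{eq:springer} gives
\[
\tla_{2i-1}-\tnu_{2i-1}=(-1)^\ep\bigl(2(a_i-a_i')-1\bigr),\qquad
\tla_{2i}-\tnu_{2i}=(-1)^\ep\bigl(2(b_i-b_i')+1\bigr).
\]
These numbers are $\pm1$ by \eqref{eq:strips}. So $(\la,\nu)$ is relevant, by Lemma \ref{lem:relevant}.
\end{proof}

\begin{remark}\label{rem:sharp}
(1) By Theorem \ref{thm:formula}, every relevant pair of special types is a pair of wave front sets, for a suitable discriminant. This fails for general relevant pairs. Take $\la=(1^6)$ and $\nu=(2,1,1)$. If $\WF(\pi_1)=\la$, then its Springer representation is the sign character, which forces $W_s=W(D_3)$ and $s=\pm1$. The case $s=-1$ would give $r=3$ in Pan's reduction, which exceeds the rank of $\Sp_4$. So $\pi_1$ is unipotent, and its partners have special wave front sets. But $\nu$ is not special.

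(2) Conditions (a) and (b) of Theorem \ref{thm:main} are not sufficient outside $\Irr^u$. Take the pair $(\rO_2^+,\Sp_2)$ with $q\ge5$. Let $\pi_1$ be trivial, and let $\pi_2$ be cuspidal of dimension $q-1$ with trivial central character. An element with rows $(1,2)$ and $(1,0)$ satisfies both conditions. However, $\pi_2$ is not unipotent, so $\pi_1\boxtimes\pi_2$ does not occur in $\omega$.
\end{remark}

\begin{thebibliography}{MQYZ}

\bibitem[AM]{AM} J. Adams and A. Moy, \emph{Unipotent representations and reductive dual pairs over finite fields}, Trans. Amer. Math. Soc. 340 (1993), 309--321.

\bibitem[AKP]{AKP} A.-M. Aubert, W. Kra\'skiewicz and T. Przebinda, \emph{Howe correspondence and Springer correspondence for dual pairs over a finite field}, Proc. Sympos. Pure Math. 92 (2016), 17--44.

\bibitem[AMR]{AMR} A.-M. Aubert, J. Michel and R. Rouquier, \emph{Correspondance de Howe pour les groupes r\'eductifs sur les corps finis}, Duke Math. J. 83 (1996), 353--397.

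\bibitem[BMSZ]{BMSZ} D. Barbasch, J.-J. Ma, B. Sun and C.-B. Zhu, \emph{Special unipotent representations of real classical groups: construction and unitarity}, arXiv:1712.05552.

\bibitem[BDT]{BDT} O. Brunat, O. Dudas and J. Taylor, \emph{Unitriangular shape of decomposition matrices of unipotent blocks}, Ann. of Math. 192 (2020), 583--663.

\bibitem[Car]{Car} R. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[Epe]{Epe} J. Epequin Chavez, \emph{Extremal unipotent representations for the finite Howe correspondence}, arXiv:1708.02823.

\bibitem[Ger]{Ger} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra 46 (1977), 54--101.

\bibitem[GZ]{GZ} R. Gomez and C.-B. Zhu, \emph{Local theta lifting of generalized Whittaker models associated to nilpotent orbits}, Geom. Funct. Anal. 24 (2014), 796--853.

\bibitem[JLS]{JLS} D. Jiang, B. Liu and G. Savin, \emph{Raising nilpotent orbits in wave-front sets}, Represent. Theory 20 (2016), 419--450.

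\bibitem[Kaw]{Kaw} N. Kawanaka, \emph{Shintani lifting and Gelfand--Graev representations}, Proc. Sympos. Pure Math. 47, Part 1 (1987), 147--163.

\bibitem[KP]{KP} H. Kraft and C. Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. 57 (1982), 539--602.

\bibitem[LiW]{LiW} P. Li and Z. Wang, \emph{Polynomial degrees and leading terms of generalized Whittaker multiplicities for finite symplectic and orthogonal groups}, arXiv:2611.39497.

\bibitem[LW]{LW} D. Liu and Z. Wang, \emph{Remarks on the theta correspondence over finite fields}, Pacific J. Math. 306 (2020), 587--609.

\bibitem[Lus84]{Lus84} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Stud. 107, Princeton, 1984.

\bibitem[Lus92]{Lus92} G. Lusztig, \emph{A unipotent support for irreducible representations}, Adv. Math. 94 (1992), 139--179.

\bibitem[MQYZ]{MQYZ} J.-J. Ma, C. Qiu, Z. Yun and J. Zou, \emph{Theta correspondence and Springer correspondence}, arXiv:2512.13020.

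\bibitem[MQZ]{MQZ} J.-J. Ma, C. Qiu and J. Zou, \emph{Generic Hecke algebra and theta correspondence over finite fields}, Selecta Math. (N.S.) 30 (2024); arXiv:2208.00431.

\bibitem[Pan1]{Pan1} S.-Y. Pan, \emph{Howe correspondence of unipotent characters for a finite symplectic/even-orthogonal dual pair}, Amer. J. Math. 146 (2024); arXiv:1901.00623.

\bibitem[Pan2]{Pan2} S.-Y. Pan, \emph{Lusztig correspondence and Howe correspondence for finite reductive dual pairs}, Math. Ann. 390 (2024); arXiv:1906.01158.

\bibitem[Som]{Som} E. Sommers, \emph{Lusztig's canonical quotient and generalized duality}, J. Algebra 243 (2001), 790--812.

\bibitem[SS]{SS} T. A. Springer and R. Steinberg, \emph{Conjugacy classes}, Lecture Notes in Math. 131, Springer, 1970, 167--266.

\bibitem[Tay]{Tay} J. Taylor, \emph{Generalized Gelfand--Graev representations in small characteristics}, Nagoya Math. J. 224 (2016), 93--167.

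\bibitem[Wang]{Wang} Z. Wang, \emph{Rational wavefront sets and the descent method for finite classical groups}, arXiv:2606.09230.

\bibitem[Zhu]{Zhu} C.-B. Zhu, \emph{Local theta correspondence and nilpotent invariants}, Proc. Sympos. Pure Math. 101 (2019), 427--450.

\end{thebibliography}

\end{document}
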